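\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{nul}{}[section]
\newtheorem{dfn}[nul]{Definition}
\newtheorem{rmk}[nul]{Remark}
\newtheorem{cnstr}[nul]{Construction}
\newtheorem{qst}{Question}

\theoremstyle{plain}
\newtheorem{thm}[nul]{Theorem}
\newtheorem{prop}[nul]{Proposition}
\newtheorem{lem}[nul]{Lemma}
\newtheorem*{thm*}{Theorem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Nm}{\mathrm{Nm}}

\begin{document}

\title{Formality and transfers in $\mathbb{E}_n$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heuts and Land proved that the cochains on $S^n$, with coefficients in a ring spectrum $A$, are $\E_n$-formal, and that under additional hypotheses they are $\E_{n+1}$-formal only when $A$ is rational. We remove the additional hypotheses. Using Hahn's universal torsion $\E_k$-algebras, we show that $p$ is invertible in any $\E_k$-ring whose unit is a transfer from the space of $p$ points in $\mathbb{R}^{k+1}$. This criterion is sharp when $p$ is odd and $k$ is even. A dual computation answers Nervo's questions about metastable structures on Moore spectra.
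\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The rational cochains on a sphere $S^n$, $n\ge1$, are formal: as a commutative algebra they are the trivial square-zero extension of $\mathbb{Q}$ by a class of cohomological degree $n$. Modulo $2$ this fails, because $Sq^0$ is the identity. On a class of degree $n$, that operation is visible to an $\E_{n+1}$-structure but not to an $\E_n$-structure. Heuts and Land \cite{HL} asked how much of this picture survives when the coefficients are a ring spectrum.

\begin{dfn}
Let $A$ be an $\E_k$-ring spectrum. The reduced cochains $\widetilde{C}^*(S^n;A)\simeq\Sigma^{-n}A$ form a non-unital $\E_k$-algebra in spectra. We call $C^*(S^n;A)$ \emph{$\E_k$-formal} if this non-unital algebra is trivial.
\end{dfn}

If $A$ is an $\E_{k+1}$-ring, one can instead ask that $C^*(S^n;A)$ be a trivial square-zero extension as an augmented $\E_k$-$A$-algebra. That condition implies ours, so the non-formality results below apply to it as well.

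Heuts and Land prove that $C^*(S^n;A)$ is $\E_n$-formal for very general $A$. They rule out $\E_{n+1}$-formality for non-rational $A$ under further assumptions. For instance, \cite[Proposition 4.22]{HL} uses $K$-theoretic power operations to treat $\E_{n+2}$-rings with $A\wedge KU/p\not\simeq0$. As far as we know, the general case has remained open:

\begin{qst}\label{MainQuestion}
Is there a non-rational ring spectrum $A$ for which $C^*(S^n;A)$ is $\E_{n+1}$-formal?
\end{qst}

There are natural candidates. Burklund \cite{Burklund} constructs $\E_k$-structures on generalized Moore spectra of each type $h$, for arbitrarily large $k$. When $h\ge2$, their $K(h)$-localizations are not bounded below, admit no $\E_\infty$-structure, and are invisible to $K$-theory. Moreover, the analogue of $Sq^0$ is an Euler class, and that Euler class is \emph{zero} in Morava $K$-theory once $n$ is large (Remark \ref{MoravaRemark}). Our main result is that no such example exists:

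\begin{thm}\label{MainTheorem}
Let $n\ge1$ and let $A$ be any $\E_{n+1}$-ring spectrum. Then $C^*(S^n;A)$ is $\E_{n+1}$-formal if and only if $A$ is rational.
\end{thm}

The proof involves no chromatic localization. Fix a prime $p$, and let $B_m$ be the space of unordered configurations of $p$ points in $\mathbb{R}^m$. It carries a tautological $p$-fold cover. The transfer of this cover, followed by the collapse to a point, is a stable map $t:\Sigma^\infty_+B_m\to\Sph$.

\begin{dfn}
The unit of a ring spectrum $A$ \emph{is a transfer from $B_m$} if $1$ lies in the image of $t_*:A_0(B_m)\to\pi_0(A)$.
\end{dfn}

In Section \ref{EulerSection} we show that formality forces the unit to be a transfer from $B_{n+1}$. Theorem \ref{MainTheorem} then follows from:

\begin{thm}\label{TransferTheorem}
Let $k\ge2$, and let $A$ be a $p$-local $\E_k$-ring whose unit is a transfer from $B_{k+1}$. Then $p$ is invertible in $\pi_0(A)$.
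\end{thm}

The method comes from Hahn's work on nilpotence in $\E_k$-algebras \cite{Hahn}. The universal $\E_k$-algebra with $p^q=0$ is a Thom spectrum over $\Omega^kS^{k+1}$. Its orientation trivializes a power operation over $B_{k+1}$, and at height one Hahn uses this relation to pass from $p^q=0$ to $p^{q-1}=0$. We observe that the hypothesis of Theorem \ref{TransferTheorem} does two jobs. It makes $p$ nilpotent on a suitable localization of $A$, and it supplies exactly the homology class needed to run Hahn's induction there.

Arguments of this shape go back to Nishida \cite{Nishida}. In the $H_\infty$ setting they appear in Mathew, Naumann, and Noel \cite[Theorem 2.1]{MNN}. Carmeli, Schlank, and Yanovski \cite[\S4]{CSY} use Tate vanishing in a symmetric monoidal category to construct a $p$-derivation and so control torsion. The point here is that the power operation and the homology class both fit on one finite configuration space. Hahn's examples, built with the Cohen--Moore--Neisendorfer theorem, show that there is no room to spare:

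\begin{thm}\label{SharpTheorem}
Suppose $p$ is odd and $k\ge2$ is even. There is a non-zero $\E_{k-1}$-ring in which $p$ is nilpotent and whose unit is a transfer from $B_{k+1}$.
\end{thm}

Finally, we apply the same formula for the power operation to coalgebras. A \emph{metastable structure} on a spectrum $X$ is a lift of the Tate diagonal $X\to(X\wedge X)^{tC_2}$ to $(X\wedge X)^{hC_2}$. Nervo \cite[Remark 1.2.13, Question 1.2.14]{Nervo} asks whether $\pi_0(X)$ can contain $2$-torsion when $X$ is connective and metastable. He also asks whether $\Sph/2^q$ with $q>1$, or more generally any $\Sph/\alpha$, is metastable. In Section \ref{MetastableSection} we answer these questions:

\begin{thm}\label{MetastableTheorem}
Work in $2$-complete spectra.
\begin{enumerate}
\item If $X$ is connective and admits a metastable structure, then $\pi_0(X)$ is torsion-free.
\item If $\alpha\in\pi_*(\Sph)$ is homogeneous, non-zero, and not a unit, then $\Sph/\alpha$ admits no metastable structure.
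\end{enumerate}
\end{thm}

\begin{rmk}
Spectra are $p$-local in Sections \ref{UniversalSection} through \ref{SharpSection}, except in the proof of Theorem \ref{MainTheorem}. They are $2$-complete in Section \ref{MetastableSection}. A spectrum is $c$-connective if its homotopy vanishes in degrees below $c$.
\end{rmk}

\section{Power operations in universal torsion algebras}\label{UniversalSection}

We begin with the sphere. An element $m\in\pi_0(\Sph)$ has a total power operation $P(m)\in\Sph^0(B\Sigma_p)$. When $m$ is a positive integer, $P(m)$ is the class of the $\Sigma_p$-set $\{1,\dots,m\}^{p}$. The class of the tautological $\Sigma_p$-set $\{1,\dots,p\}$ is the transfer $t$. We use the same symbols for the pullbacks of these classes to any space over $B\Sigma_p$.

\begin{lem}\label{BurnsideLemma}
For every positive integer $m$,
$$P(m)=m+\frac{m^p-m}{p}\,t\quad\text{in }\Sph^0(B\Sigma_p).$$
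\end{lem}

\begin{proof}
We are working $p$-locally, so restriction to the Sylow subgroup $C_p$ is injective. As a $C_p$-set, $\{1,\dots,m\}^p$ has $m$ fixed points and $(m^p-m)/p$ free orbits, while $\{1,\dots,p\}$ is one free orbit.
\end{proof}

\begin{cnstr}
Let $k,q\ge1$. The unit $1+p^q\in\pi_0(\Sph)$ determines an infinite loop map $QS^1\to BGL_1(\Sph)$. Following \cite[\S2]{Hahn}, let $R_{k,q}$ be the Thom spectrum of its restriction
$$\Omega^kS^{k+1}\longrightarrow QS^1\longrightarrow BGL_1(\Sph).$$
This is an $\E_k$-ring. We need two facts about it, both from \cite{ACB}:
\begin{enumerate}
\item An $\E_k$-ring $A$ receives an $\E_k$-map from $R_{k,q}$ if and only if $p^q=0$ in $\pi_0(A)$ \cite[Theorem 4.10]{ACB}.
\item The composite $\Omega^kS^{k+1}\to BGL_1(\Sph)\to BGL_1(R_{k,q})$ is null. This is the tautological orientation of a Thom spectrum.
\end{enumerate}
\end{cnstr}

The next proposition is the form, at an arbitrary prime, of the relation in \cite[Lemma 5.2]{Hahn}.

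\begin{prop}\label{HahnRelation}
Let $A$ be an $\E_k$-ring in which $p^q=0$, with $k,q\ge1$. Then
$$p^{q-1}t=0\quad\text{in }A^0(B_{k+1}).$$
\end{prop}

\begin{proof}
By (1), we may take $A=R_{k,q}$. Set $m=1+p^q$. Looping the null composite in (2) shows that
$$\Omega^{k+1}S^{k+1}\longrightarrow QS^0\longrightarrow GL_1(\Sph)\longrightarrow GL_1(A)$$
is homotopic to the constant map at $1$. The middle arrow is the infinite loop map sending $1$ to $m$. Its restriction to $B\Sigma_p\subset QS^0$ is therefore $P(m)$. The composite $B_{k+1}\to B\Sigma_p\to QS^0$ factors through $\Omega^{k+1}S^{k+1}$, by the action of the little disks operad. Hence $P(m)=1$ in $A^0(B_{k+1})$.

Now $m=1$ in $A$, so Lemma \ref{BurnsideLemma} gives $\frac{m^p-m}{p}\,t=0$. The integer $m^{p-1}-1$ is $p^q$ times a $p$-local unit. Thus $(m^p-m)/p$ is $p^{q-1}$ times a $p$-local unit.
\end{proof}

\section{When the unit is a transfer}\label{TransferSection}

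In this section we prove Theorem \ref{TransferTheorem}. We first treat rings in which $p$ is nilpotent, and then reduce to that case.

\begin{lem}\label{TorsionCase}
Let $A$ be an $\E_k$-ring in which $p$ is nilpotent. If the unit of $A$ is a transfer from $B_{k+1}$, then $A\simeq0$.
\end{lem}

\begin{proof}
Choose $y\in A_0(B_{k+1})$ with $t_*(y)=1$. Suppose $p^q=0$ in $\pi_0(A)$ for some $q\ge1$. Pair the relation of Proposition \ref{HahnRelation} with $y$ to get
$$0=\langle p^{q-1}t,\,y\rangle=p^{q-1}\,t_*(y)=p^{q-1}.$$
Descending induction on $q$ gives $1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TransferTheorem}]
The space $B_{k+1}$ is connected and has the homotopy type of a finite complex. Choose a basepoint and split
$$\Sigma^\infty_+B_{k+1}\simeq\Sph\vee\Sigma^\infty B_{k+1}.$$
The components of $t$ are $p$ and a map $\lambda:\Sigma^\infty B_{k+1}\to\Sph$. By Serre's finiteness theorem, the reduced degree zero stable cohomotopy of a finite connected complex is finite. Hence $p^q\lambda=0$ for some $q$.

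Write a class $y$ with $t_*(y)=1$ as $(y_0,\bar y)$, where $y_0\in\pi_0(A)$, and put
$$u=1-py_0=\lambda_*(\bar y).$$
Then $p^qu=0$. Since $k\ge2$, the localization $A[u^{-1}]$ is an $\E_k$-ring under $A$ \cite[Appendix]{MNN}. In it $p^q=0$, and its unit is a transfer from $B_{k+1}$. By Lemma \ref{TorsionCase} it vanishes, so $u$ is nilpotent. Therefore $py_0=1-u$ is invertible, and so is $p$.
\end{proof}

\section{Euler classes and cochains on spheres}\label{EulerSection}

Fix $n\ge1$. Let $V$ be the sum of $n$ copies of the reduced real permutation representation of $\Sigma_p$, and let
$$N=\dim V=n(p-1).$$
Write $\Conf_m$ for the space of ordered configurations of $p$ points in $\mathbb{R}^m$, so that $B_m=\Conf_m/\Sigma_p$.

\begin{dfn}
Let $G$ be $C_p$ or $\Sigma_p$, and let $Y$ be a free $G$-complex. Set $Y^{-V}=Y_+\wedge_GS^{-V}$. The inclusion $S^0\to S^V$ gives a map $S^{-V}\to S^0$, and hence the \emph{Euler class}
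$$e_Y:Y^{-V}\longrightarrow\Sph.$$
\end{dfn}

Every $e_Y$ is pulled back from $e_{E\Sigma_p}$. The obstruction to formality is one of these classes.

\begin{lem}\label{FormalityEuler}
Let $A$ be an $\E_{n+1}$-ring. If $C^*(S^n;A)$ is $\E_{n+1}$-formal, then $e_{\Conf_{n+1}}$ is zero in $A^0(\Conf_{n+1}^{-V})$.
\end{lem}

\begin{proof}
The unit of $A$ induces a map of non-unital $\E_{n+1}$-algebras
$$\iota:S^{-n}\simeq\widetilde C^*(S^n;\Sph)\longrightarrow\widetilde C^*(S^n;A)\simeq\Sigma^{-n}A.$$
The $p$-fold multiplication on the source is dual to the diagonal $S^n\to(S^n)^{\wedge p}\cong S^n\wedge S^V$. This diagonal is the $n$-fold suspension of $S^0\to S^V$. So the arity $p$ structure map
$$\Sigma^{-n}\Conf_{n+1}^{-V}\simeq(\Conf_{n+1})_+\wedge_{\Sigma_p}(S^{-n})^{\wedge p}\longrightarrow S^{-n}$$
is $\Sigma^{-n}e_{\Conf_{n+1}}$. Its composite with $\iota$ factors through the arity $p$ structure map of the target. That map is null if the target is a trivial algebra.
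\end{proof}

To pass between configuration spaces and skeleta of $EC_p$, we use F.~Cohen's computation \cite[Part III]{CLM}. At $p=2$ it is immediate from $\Conf_m\simeq S^{m-1}$.

\begin{thm*}[Cohen]
With coefficients in $\mathbb{F}_p$ twisted by the $(m-1)$st power of the sign character, the map $B_m\to B\Sigma_p$ is injective on homology. Its image is the part in degrees at most $(m-1)(p-1)$.
\end{thm*}

Recall also that, for $p$ odd, the reduced untwisted mod $p$ homology of $B\Sigma_p$ is concentrated in degrees $2i(p-1)-1$ and $2i(p-1)$, with $i\ge1$.

Let $Z$ be the $N$-skeleton of a free $C_p$-complex $EC_p$ of finite type. The group $C_p$ acts freely on the unit sphere $S(V)$, and we put $L=S(V)/C_p$. This is a finite complex of dimension $N-1$.

\begin{lem}\label{LiftingLemma}
There are $p$-local stable factorizations
$$Z^{-V}\longrightarrow\Conf_{n+1}^{-V}\longrightarrow E\Sigma_p^{-V}\qquad\text{and}\qquad\Sigma^\infty_+L\longrightarrow\Sigma^\infty_+B_{n+1}\longrightarrow\Sigma^\infty_+B\Sigma_p$$
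of the natural maps.
\end{lem}

\begin{proof}
All of these spectra are bounded below and of finite type, so mod $p$ homology detects connectivity.

The orientation character of $V$ is the $n$th power of the sign character. By Cohen's theorem and the Thom isomorphism, the cofiber of $\Conf_{n+1}^{-V}\to E\Sigma_p^{-V}$ is $1$-connective. The spectrum $Z^{-V}$ has cells in dimensions at most $0$, so it lifts.

For the second factorization, it is enough to find $m\le n+1$ for which the cofiber of $\Sigma^\infty_+B_m\to\Sigma^\infty_+B\Sigma_p$ is $N$-connective. If $p=2$ or $n$ is even, take $m=n+1$ and apply Cohen's theorem. If $p$ and $n$ are both odd, take $m=n$. Then the first homology class of $B\Sigma_p$ that is missed lies in degree $(n+1)(p-1)-1\ge N$.
\end{proof}

The next step is a version of Atiyah's duality for stunted projective spaces, which exchanges the top cell of one with the bottom cell of another. We give a direct argument that works at all primes. It makes no connectivity assumption on $A$, because the connectivity estimates are all carried out over the sphere.

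\begin{prop}\label{EulerTransfer}
Let $A$ be a ring spectrum in which $e_{\Conf_{n+1}}$ vanishes. Then the unit of $A$ is a transfer from $B_{n+1}$.
\end{prop}

\begin{proof}
By Lemma \ref{LiftingLemma}, $e_Z$ vanishes in $A$-cohomology. By the same lemma, it suffices to show that $1$ is in the image of $t_*:A_0(L)\to\pi_0(A)$.

We work with spectra with $C_p$-action, and give $A$ the trivial action. For a free $C_p$-complex $Y$ with a chosen point, set
$$F(Y)=\map_{C_p}\bigl(\Sigma^\infty_+Y,\ \Sigma^\infty_+S(V)\bigr).$$
Let $r:F(Y)\to\Sph$ be given by evaluating at the chosen point and collapsing $S(V)$.

Consider the cofiber sequence $S(V)_+\to S^0\to S^V$. The class $e_Z$ is the image of $1$ under
$$\pi_0\map_{C_p}(Z_+,A)\longrightarrow\pi_0\map_{C_p}(Z_+,A\wedge S^V).$$
Since it vanishes, $1$ lifts to a class
$$s\in\pi_0\map_{C_p}\bigl(Z_+,A\wedge S(V)_+\bigr)\cong A_0(F(Z)).$$
The isomorphism holds because $Z$ is a finite free complex. By construction, $r_*(s)=1$.

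Because $S(V)$ is a finite free complex, the norm map is an equivalence
$$\Sigma^\infty_+L\xrightarrow{\ \simeq\ }\bigl(\Sigma^\infty_+S(V)\bigr)^{hC_p}=F(EC_p).$$
Under this equivalence, $r:F(EC_p)\to\Sph$ is the transfer $t$. It therefore remains to show that $r:F(Z)\to\Sph$ factors through $r:F(EC_p)\to\Sph$.

Let $\widetilde Z$ be the cofiber of $\Sigma^\infty_+Z\to\Sph$. The complex $Z$ is $(N-1)$-connected and $N$-dimensional, so the underlying spectrum of $\widetilde Z$ is a finite wedge of copies of $S^{N+1}$. The fiber of the restriction $F(EC_p)\to F(Z)$ is
$$K=\bigl(D\widetilde Z\wedge S(V)_+\bigr)^{hC_p},$$
where $D$ denotes the Spanier--Whitehead dual. Filter $S(V)$ by its free cells. This builds $K$ from finitely many copies of $\Sigma^jD\widetilde Z$ with $0\le j\le N-1$. So $K$ is a finite spectrum with cells in dimensions at most $-2$.

The map from $K$ to the connective spectrum $F(EC_p)\simeq\Sigma^\infty_+L$ is therefore null, and
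$$F(Z)\simeq F(EC_p)\vee\Sigma K.$$
The restriction of $r$ to $\Sigma K$ is null, since $\Sigma K$ has cells only in negative dimensions. Thus $r$ factors through the projection onto $F(EC_p)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
Suppose that $C^*(S^n;A)$ is $\E_{n+1}$-formal, and let $p$ be any prime. By Lemma \ref{FormalityEuler}, whose proof does not use $p$-locality, the Euler class $e_{\Conf_{n+1}}$ vanishes in $A$. It therefore vanishes in $A_{(p)}$. By Proposition \ref{EulerTransfer}, the unit of $A_{(p)}$ is a transfer from $B_{n+1}$, and hence from $B_{n+2}$. Theorem \ref{TransferTheorem}, with $k=n+1$, shows that $p$ is invertible in $A_{(p)}$. So $A/p\simeq0$ for every prime $p$, and $A$ is rational.

Conversely, if $A$ is rational then $\widetilde C^*(S^n;A)\simeq A\wedge\widetilde C^*(S^n;\mathbb{Q})$. The second factor is a trivial non-unital $\E_\infty$-algebra, by the rational formality of spheres.
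\end{proof}

\begin{rmk}
The argument proves somewhat more than was stated.
\begin{enumerate}
\item If $n\ge2$, we may take $k=n$ in Theorem \ref{TransferTheorem}. So $e_{\Conf_{n+1}}$ is non-zero in every $p$-local $\E_n$-ring in which $p$ is not invertible.
\item Let $X$ be a pointed space with a map $S^n\to X$, and suppose that some class $x\in\widetilde A^n(X)$ restricts to $\iota$. If $\widetilde C^*(X;A)$ is a trivial $\E_{n+1}$-algebra, then the arity $p$ operation vanishes on $x$, and so on $\iota$. Hence $A$ is rational.
\end{enumerate}
\end{rmk}

\begin{rmk}\label{MoravaRemark}
The commutativity of $A$ is used in an essential way. Recall that $K(h)^*(BC_p)\cong K(h)_*[z]/z^{p^h}$. For even $n$, the Euler class of $V$ is a unit multiple of $z^{N/2}$, which vanishes once $N\ge2p^h$. So at a fixed height, and for large $n$, this obstruction cannot be detected by mapping to Morava $K$-theory.
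\end{rmk}

\section{Sharpness at height one}\label{SharpSection}

Let $p$ be odd, write $k=2j$, and set
$$A=L_{K(1)}R_{2j-1,j}.$$
This is an $\E_{k-1}$-ring in which $p^j=0$. It is non-zero by the following consequence of the Cohen--Moore--Neisendorfer theorem.

\begin{thm*}[{Hahn \cite[Theorem 1.5]{Hahn}}]
If $p$ is odd and $j,h\ge1$, then $K(h)\wedge R_{2j-1,j}\not\simeq0$.
\end{thm*}

\begin{proof}[Proof of Theorem \ref{SharpTheorem}]
We must show that the unit of $A$ is a transfer from $B_{2j+1}$. Let $C$ be the cofiber of the reduced transfer $\lambda:\Sigma^\infty B_{2j+1}\to\Sph$. It suffices to show that the bottom cell $\Sph\to C$ has trivial image in $A_0(C)$.

By Cohen's theorem, $B_{2j+1}$ has the $p$-local cohomology of the $2j(p-1)$-skeleton of $B\Sigma_p$. Its reduced cohomology is $\Z/p$ in each of the $j$ degrees $2i(p-1)$ with $1\le i\le j$, and is zero otherwise. The Atiyah--Hirzebruch spectral sequence for $p$-complete $K$-theory therefore collapses. It shows that $KU^1(B_{2j+1})=0$, and that $\widetilde{KU}{}^0(B_{2j+1})$ is a quotient of $\widetilde{KU}{}^0(B\Sigma_p)\cong\Z_p$ of order $p^j$.

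The latter group is generated by the permutation representation minus its rank, which is $\lambda^*(1)$. It follows that $KU^1(C)=0$ and that
$$KU^0(C)=p^j\Z_p\subset\Z_p=KU^0(\Sph).$$
In particular, the Adams operations act trivially on $KU^0(C)$.

Let $g$ be a topological generator of $\Z_p^\times$. The spectrum $L_{K(1)}\Sph$ is the fiber of $\psi^g-1$ on $p$-complete $KU$. So the generator $p^j$ of $KU^0(C)$ lifts to a map $\gamma:C\to L_{K(1)}\Sph$. This map is an isomorphism on $p$-complete $K$-theory, and hence is a $K(1)$-equivalence. Its restriction to the bottom cell is $p^j\in\pi_0(L_{K(1)}\Sph)\cong\Z_p$.

Since $C$ is finite, $A\wedge C$ is $K(1)$-local, and $\gamma$ induces an equivalence $A\wedge C\simeq A$. This equivalence carries the bottom cell to $p^j=0$.
\end{proof}

\section{Metastable Moore spectra at \texorpdfstring{$p=2$}{p=2}}\label{MetastableSection}

In this section all spectra and smash products are $2$-completed. A metastable structure on a $2$-local spectrum induces one on its completion, so Theorem \ref{MetastableTheorem} also answers the $2$-local questions.

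Write $D_2X=(X\wedge X)_{hC_2}$, and consider the cofiber sequence
$$D_2X\xrightarrow{\ \Nm\ }(X\wedge X)^{hC_2}\longrightarrow(X\wedge X)^{tC_2}.$$
For bounded below $X$, the Tate diagonal $\Delta:X\to(X\wedge X)^{tC_2}$ is an equivalence \cite[Theorem III.1.7]{NS}. A metastable structure $\psi:X\to(X\wedge X)^{hC_2}$ therefore splits the sequence. In particular, $\Nm$ is then injective on homotopy groups.

\begin{cnstr}
For $d\ge0$ and $x\in\pi_d(X)$, let $P(x)$ be the composite
$$S^d\longrightarrow(S^d\wedge S^d)^{hC_2}\xrightarrow{\ x\wedge x\ }(X\wedge X)^{hC_2},$$
where the first map comes from the diagonal of the space $S^d$. This construction is natural in $X$, and $P(0)=0$. The class $P(x)$ lifts $\Delta(x)$. So if $X$ is bounded below and metastable, there is a unique $\theta(x)\in\pi_d(D_2X)$ with
$$\Nm\,\theta(x)=P(x)-\psi(x).$$
For $x\in\pi_0(X)$, we write $x^2$ for the image of $x\wedge x$ in $\pi_0(D_2X)$.
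\end{cnstr}

\begin{proof}[Proof of Theorem \ref{MetastableTheorem}(1)]
Let $x\in\pi_0(X)$ and let $m$ be a positive integer. Lemma \ref{BurnsideLemma} gives
$$P(mx)=P(m)P(x)=mP(x)+\binom m2\Nm(x^2).$$
Since $\psi$ is additive and $\Nm$ is injective,
$$\theta(mx)=m\,\theta(x)+\binom m2x^2.$$

Suppose $\pi_0(X)$ has torsion. An abelian group with non-zero $2$-power torsion has a direct summand $\Z/2^q$ with $1\le q\le\infty$ \cite[\S27]{Fuchs}. As $X$ is $2$-complete, $\mathrm{Hom}(\Z[1/2],\pi_0X)=0$, so $q$ is finite. Let $x$ generate this summand. Taking $m=2^q$ gives
$$0=2^q\,\theta(x)+2^{q-1}(2^q-1)\,x^2.$$
Since $X$ is connective, the projection onto the summand is realized by a map $X\to H\Z/2^q$. The induced map to $\pi_0(D_2H\Z/2^q)\cong\Z/2^q$ sends $x^2$ to $1$. The displayed relation becomes $2^{q-1}=0$ in $\Z/2^q$, a contradiction.
\end{proof}

In positive degrees, Lemma \ref{BurnsideLemma} is replaced by the fact that $\alpha$ is itself a transfer. The identity used below is the one behind the equivariant proofs of the Kahn--Priddy theorem \cite{Segal}.

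\begin{proof}[Proof of Theorem \ref{MetastableTheorem}(2)]
The case of degree zero follows from part (1). Let $\alpha\in\pi_d(\Sph)$ with $d>0$, and suppose that $X=\Sph/\alpha$ is metastable. We will show that $\alpha=0$. Let $i\in\pi_0(X)$ be the bottom cell, so that $\alpha i=0$.

The classes $\alpha P(1)$ and $P(\alpha)$ in $\pi_d(\Sph^{hC_2})$ both lift $\Delta(\alpha)$. Hence
\begin{equation}\label{KP}
\alpha P(1)-P(\alpha)=\Nm(w)\qquad\text{for some }w\in\pi_d(D_2\Sph).
\end{equation}
Push this identity forward along $i$. Since $P(\alpha i)=0$, we get $\alpha P(i)=\Nm(i_*w)$.

On the other hand, $\pi_0(D_2X)$ is generated by $i^2$ as a $\Z_2$-module, and $\alpha\cdot i^2=0$. Thus $\alpha\,\theta(i)=0$, and
$$\alpha P(i)=\alpha\,\psi(i)=\psi(\alpha i)=0.$$
By the injectivity of $\Nm$, we conclude that $i_*w=0$ in $\pi_d(D_2X)$.

The spectrum $D_2X$ is built from $D_2\Sph$ in two steps. First, a $(d+1)$-cell is attached along $\alpha$ on the bottom cell. The remaining quotient is $D_2(S^{d+1})$, which is $(2d+2)$-connective and does not affect $\pi_d$. So $w$ is $c\alpha$ on the bottom cell, for some $c\in\Z_2$.

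Now apply the forgetful map $\Sph^{hC_2}\to\Sph$ to (\ref{KP}). It sends $\alpha P(1)$ to $\alpha$, and $\Nm(w)$ to $2c\alpha$. It sends $P(\alpha)$ to zero, because the diagonal $S^d\to S^{2d}$ is null. Therefore $(1-2c)\alpha=0$, and so $\alpha=0$.
\end{proof}

\end{document}
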